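\documentclass{amsart}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[An elementary proof of nonresonance]
{An elementary proof of nonresonance for arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Cohen--Dimca--Orlik vanishing theorem for
local systems of arbitrary rank on the complement of a complex
hyperplane arrangement.  Its tools are the Mayer--Vietoris sequence and
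classical Morse theory, applied to the defining polynomial.  The argument
is compared with earlier ones, and extended to local systems which do not
satisfy the hypothesis of the theorem.
\end{abstract}


\maketitle

\section{Introduction}
\label{sec:intro}

Let $\A$ be a finite set of hyperplanes in $\bP^n$, with union $N$, and
let $\LL$ be a complex local system of rank $r$ on $M=\bP^n\setminus N$.
The groups $H^k(M,\LL)$ govern hypergeometric integrals on $M$ and, for
suitable $\LL$, the monodromy of the Milnor fiber of $\A$, see \cite{CS}.
One says that $\LL$ is {\em nonresonant} when they vanish for all
$k\ne n$.  Criteria for this were found by Aomoto \cite{Ao}, Kohno
\cite{Ko}, Esnault, Schechtman, and Viehweg \cite{ESV}, and Schechtman,
Terao, and Varchenko \cite{STV}.  Cohen, Dimca, and Orlik \cite{CDO}
showed that it suffices to restrict the monodromy along a single
hyperplane.

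To state their result, recall that the {\em edges} of $\A$ are the
nonempty intersections of its members.  A set of hyperplanes is
{\em irreducible} if it has no partition into two nonempty parts whose
defining forms span subspaces meeting only in $0$.  An edge $X$ is
{\em dense} if the set of hyperplanes containing $X$ is irreducible.
Blowing up the dense edges in order of increasing dimension turns $N$
into a divisor $D$ with one component $D_X$ for each dense edge $X$.
Write $T_X\in\GL_r(\C)$ for the monodromy of $\LL$ along a meridian of
$D_X$.  It is defined up to conjugacy.

\begin{thm}[{\cite[Theorem 1]{CDO}}] \label{thm:nonres}
Let $H\in\A$, and suppose that $T_X-\id$ is invertible for every dense
edge $X\subseteq H$.  Then $H^k(M,\LL)=0$ for all $k\ne n$.
\end{thm}

The proof in \cite{CDO} applies the theory of perverse sheaves on a
partial resolution of $N$.  For the rank one systems attached to the
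Milnor fiber, Libgober \cite{Li} had earlier combined a spectral sequence
for a stratified tubular neighborhood of $H$ with the Lefschetz theorem
for quasi-projective varieties.  We keep his idea of restricting
cohomology to a neighborhood of $H$, but need none of this machinery.
View $H$ as the hyperplane at infinity of $\C^n$, and let $Q$ be the
defining polynomial of the remaining hyperplanes.  Local circle actions
show that every class in $H^k(M,\LL)$ vanishes where $|Q|$ is large.  On
the other hand, $M$ is built from the set where $|Q|$ is large by
attaching $n$-cells.  This settles the degrees $k<n$ and $k>n$ together.
The blow-ups serve only to define $T_X$.

Section \ref{sec:proof} contains the whole proof.  In Section
\ref{sec:compare}, we compare it with the known proofs and record the
sources of its ideas.  Section \ref{sec:gen} describes what the argument
gives when the hypothesis of Theorem \ref{thm:nonres} fails.

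\section{Proof of Theorem \ref{thm:nonres}}
\label{sec:proof}

We begin by realizing the operators $T_X$ through circle actions.  This
is the one place where the hypothesis of Theorem \ref{thm:nonres} enters.

\begin{lem} \label{lem:local}
Under the hypothesis of Theorem \ref{thm:nonres}, each $x\in H$ has
arbitrarily small open neighborhoods $U\subset\bP^n$ with
$H^*(U\cap M,\LL)=0$.
\end{lem}

\begin{proof}
In an affine chart with origin $x$, the set $\A_x$ of hyperplanes through
$x$ is given by linear forms.  Choose a minimal subset $\B\subseteq\A_x$
containing $H$ such that the forms of $\B$ and those of
$\A_x\setminus\B$ span subspaces meeting only in $0$.  By minimality,
$\B$ is irreducible.  Take linear coordinates $(u,v)$ such that $u$ is a
basis of the first subspace and the forms of $\A_x\setminus\B$ depend
only on $v$.  The hyperplanes containing the edge $X=\{u=0\}$ are exactly
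those of $\B$.  So $X$ is dense, and $X\subseteq H$.

Let $U$ be a ball about $x$ in these coordinates which meets no
hyperplane outside $\A_x$.  The circle acts on $U\cap M$ by
$(u,v)\mapsto(e^{i\theta}u,v)$, and every orbit is a meridian of $D_X$.
Indeed, the orbit of $(u,v)$ bounds the disc $\{(tu,v):|t|\le1\}$.  This
disc meets $N$ only at $(0,v)$, a point lying on the hyperplanes of $\B$
and on no others.  If $X=H$, the claim follows.  Otherwise, the first
center to be blown up near $(0,v)$ is $X$, and the later centers lie in
the proper transforms of the hyperplanes of $\B$.  Since no form of $\B$
vanishes at $u$, the lifted disc misses these transforms and crosses
$D_X$ transversally.

Parallel transport around the orbits is therefore an automorphism $T$ of
the local system $\LL|_{U\cap M}$, conjugate to $T_X$ on each stalk.  A
full rotation is a homotopy from the identity of $U\cap M$ to itself, and
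$T$ is the transport along this homotopy.  By homotopy invariance, $T$
acts as the identity on $H^*(U\cap M,\LL)$.  Thus $T-\id$ is an
automorphism of $\LL|_{U\cap M}$ which induces zero in cohomology, and
the cohomology vanishes.
\end{proof}

Now identify $\bP^n\setminus H$ with $\C^n$.  Theorem \ref{thm:nonres} is
an immediate consequence of the next two lemmas.

\begin{lem} \label{lem:infinity}
Under the hypothesis of Theorem \ref{thm:nonres}, every class in
$H^k(M,\LL)$ restricts to zero on $M\setminus B$ for some compact set
$B\subset\C^n$.
\end{lem}

\begin{proof}
For a compact set $K\subseteq H$, put
$h^k(K)=\varinjlim H^k(U\cap M,\LL)$, where $U$ runs over the open
neighborhoods of $K$ in $\bP^n$.  As $U$ and $U'$ run over the
neighborhoods of two compact sets $K$ and $K'$, the sets $U\cup U'$ and
$U\cap U'$ are cofinal among the neighborhoods of $K\cup K'$ and
$K\cap K'$.  So there is an exact Mayer--Vietoris sequence
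\begin{equation} \label{eqn:MV}
h^{k-1}(K\cap K')\to h^k(K\cup K')\to h^k(K)\oplus h^k(K').
\end{equation}

We show that $h^k(K)=0$ for all $K$ by induction on $k$, starting from
$k=-1$.  Let $\alpha\in h^k(K)$.  By Lemma \ref{lem:local}, $\alpha$
vanishes near each point of $K$, so $K$ is a finite union of compact sets
$K_j$ with $\alpha=0$ in $h^k(K_j)$.  By induction, the first term of
\eqref{eqn:MV} is always zero, so $h^k(K)\to\bigoplus_j h^k(K_j)$ is
injective.  Hence $\alpha=0$.

In particular $h^k(H)=0$.  Every class on $M$ thus vanishes on $U\cap M$
for some open $U\supseteq H$, and we take $B=\bP^n\setminus U$.
\end{proof}

For the second lemma, we use the basic theorem of Morse theory in the
following form, see Palais \cite{Pa}.
\begin{quote}
{\em Let $\varphi$ be a smooth function on a complete Riemannian manifold
$W$.  Suppose that its critical points are nondegenerate, and that
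$\|d\varphi\|$ has a positive lower bound outside a compact set.  If $c$
is less than all critical values, then, up to homotopy, $W$ is obtained
from $\{\varphi\le c\}$ by attaching one $\lambda$-cell for each critical
point of index $\lambda$.}
\end{quote}
The familiar proof for proper functions \cite[\S3]{Mi} applies here.  It
needs compactness only to integrate the vector field
$\grad\varphi/\|\grad\varphi\|^2$, cut off near the critical points, and
a bounded vector field on a complete manifold has a global flow.

\begin{lem} \label{lem:morse}
For any local system $\LL$ on $M$, any compact set $B\subset\C^n$, and
any $k\ne n$, the restriction $H^k(M,\LL)\to H^k(M\setminus B,\LL)$ is
injective.
\end{lem}

\begin{proof}
It suffices to find $Y\subseteq M\setminus B$ with $H^k(M,Y;\LL)=0$ for
$k\ne n$.  Write $\A=\{H_0,\dots,H_m\}$ with $H_0=H$, and let $g_j$ be a
linear form defining $H_j$.  For $1\le j\le m$, the quotient
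$f_j=g_j/g_0$ is an affine function on $\C^n$.  Put $\omega_j=df_j/f_j$
and $Q=f_1\cdots f_m$.

If $H_0,\dots,H_m$ have a common point, then all $f_j$ are constant in
the corresponding direction, and $M=M'\times\C$.  In this case, take
$Y=M'\times\{t\}$ with $|t|$ large.

Suppose now that they have no common point.  Then the affine map
$(f_1,\dots,f_m)$ is injective, and embeds $M$ as a closed submanifold of
$(\C^*)^m$.  The flat metric $\sum|dt_j/t_j|^2$ on this torus is
complete, hence so is the induced metric $\sum|\omega_j|^2$ on $M$.  We
claim that, in this metric, the function $\psi=-\log|Q|$ satisfies
\begin{equation} \label{eqn:estimate}
\|d\psi\|>1/2\quad\text{outside a compact set } C\subset M.
\end{equation}
Since $\bP^n$ is compact, it is enough to check the inequality near each
point $x\in N$.  Let $E$ be the radial vector field of an affine chart
with origin $x$.  In this chart, $g_j$ is an affine function, so
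$dg_j(E)/g_j=1-g_j(x)/g_j$.  As we approach $x$ within $M$, this tends to
$e_j$, where $e_j=1$ if $x\in H_j$ and $e_j=0$ otherwise.  Hence
$\omega_j(E)\to e_j-e_0$.  These limits lie all in $\{0,1\}$ or all in
$\{0,-1\}$.  The number $s$ of nonzero limits is positive, because $x$
lies on some of the hyperplanes but not on all of them.  Therefore
\[
\|d\psi\|\ \ge\ \frac{|d\psi(E)|}{\|E\|}
=\frac{\bigl|\re\sum\omega_j(E)\bigr|}
{\bigl(\sum|\omega_j(E)|^2\bigr)^{1/2}}
\ \longrightarrow\ \frac{s}{\sqrt s}\ \ge\ 1,
\]
which proves \eqref{eqn:estimate}.

Let $\chi$ be a smooth function with compact support in $M$, equal to $1$
near $C$.  By Sard's theorem for the Euclidean gradient map
$M\to\R^{2n}$ of $\psi$, the critical points of $\psi+\ell$ are
nondegenerate for almost every real linear function $\ell$ on $\C^n$.
Choose such an $\ell$ with $\|d(\chi\ell)\|<1/4$, and put
$\varphi=\psi+\chi\ell$.  Outside $C$, we have $\|d\varphi\|>1/4$.  Near
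$C$, the function $\varphi=\psi+\ell$ is locally the real part of a
holomorphic function.  Its Hessian $q$ at a critical point thus satisfies
$q(iw)=-q(w)$ and, being nondegenerate, has index $n$.

Finally, $\varphi$ is bounded below on $M\cap B$, since $|Q|$ is bounded
on $B$.  Take $c$ less than this bound and less than all critical values.
Then $Y=\{\varphi\le c\}$ misses $B$, and $M$ is obtained from $Y$, up to
homotopy, by attaching $n$-cells.  This proves Lemma \ref{lem:morse}, and
with it Theorem \ref{thm:nonres}.
\end{proof}

\begin{rem}
The proof uses neither duality nor reduction to rank one, and the stalks
of $\LL$ need not be finite dimensional vector spaces.  Theorem
\ref{thm:nonres} holds as stated for local systems of arbitrary modules
over any ring.
\end{rem}

\section{Comparison}
\label{sec:compare}

We first review the other proofs.  The global step in \cite{CDO}, see
also \cite[\S6.4]{Di2}, uses the perversity of direct images under
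quasi-finite affine morphisms, Artin's vanishing theorem for perverse
sheaves, and Verdier duality.  The local step uses normal crossings to
make the local fundamental groups abelian, and then reduces to rank one.
In \cite{Li}, the global step is the Lefschetz theorem, and the local step
uses Mayer--Vietoris and Leray spectral sequences for pieces of a tubular
neighborhood which fiber over the strata of $H$.

Later work treats rank one systems.  Bailet and Yoshinaga \cite{BY} prove
the theorem for complexified real arrangements by means of chambers and
minimal complexes.  Liu, Maxim, and Wang \cite{LMW2} obtain an integral
version from nearby cycles and perverse sheaves over the integers.  Xie
\cite{Xie} uses the wonderful compactification, Deligne's comparison
theorem, and Esnault--Viehweg vanishing to prove nonresonance under a
weaker hypothesis.  These last two results go beyond Theorem
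\ref{thm:nonres} in rank one, and we do not reprove them.

The statement of Lemma \ref{lem:morse} is not new.  For $k>n$ it follows
from the theorem of Andreotti and Frankel \cite{AF}.  For $k<n$ it follows
from the results on perverse sheaves listed above, or from the Lefschetz
theorem for hypersurface complements \cite{HL,GM} applied to a generic
hyperplane missing $B$.  These theorems carry the global difficulty in
\cite{CDO} and \cite{Li}, and in degrees $k<n$ they rest on constructible
sheaves or on stratification theory.  The main simplification here is
that the estimate \eqref{eqn:estimate}, followed by ordinary Morse theory,
replaces all of them.  A second is that Lemma \ref{lem:infinity} treats
one class at a time.  Consequently, no tubular neighborhood has to be
constructed, and the topology of the set $Y$ never has to be determined.

Each ingredient has precedents.  Morse theory for the modulus of a
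product of powers of the $f_j$ goes back to Aomoto \cite{Ao}.  Dimca
\cite{Di1} proved a tameness property of such products at infinity.  Kohno
and Pajitnov \cite{KP} build $M$ with $n$-cells from a level set close to
the affine hyperplanes, which is the end opposite to ours.  They estimate
the Euclidean gradient by induction on the number of hyperplanes and on
the dimension of the edges.  The Morse theory of Palais and Smale was
applied to closed submanifolds of tori, with generic exponents, by Liu,
Maxim, and Wang \cite{LMW1}.  On the local side, the interpretation of
$T_X$ as the monodromy of a full turn is stated in \cite[Lemma 2]{CDO}.
The resulting acyclicity is well known, see \cite[\S6.4]{Di2}, and the
passage to the irreducible factor containing $H$ occurs in rank one in
\cite[\S2]{LMW2}.  The induction over compact sets in Lemma
\ref{lem:infinity} is a classical substitute for the Leray spectral
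sequence.

\section{A generalization}
\label{sec:gen}

For $x\in H$, let $M_x$ be the intersection of $M$ with a small ball
about $x$.  Its homotopy type does not depend on the radius.  With no
assumption on the operators $T_X$, the argument of Section
\ref{sec:proof} still controls the first degree in which local cohomology
appears along $H$.

\begin{prop} \label{prop:inject}
Let $k\ne n$, and suppose that $H^p(M_x,\LL)=0$ for all $x\in H$ and all
$p<k$.  Then the restriction map
\[
H^k(M,\LL)\to\prod_{x\in H}H^k(M_x,\LL)
\]
is injective.
\end{prop}

\begin{proof}
The induction in Lemma \ref{lem:infinity} gives $h^p(K)=0$ for $p<k$ and
all compact $K\subseteq H$.  Its next step shows that a class of degree
$k$ which vanishes on every $M_x$ is zero in $h^k(H)$.  By Lemma
\ref{lem:morse}, such a class is zero.
\end{proof}

\begin{exm}
Let $\A$ consist of $d$ lines in $\bP^2$, let $\zeta\ne1$ satisfy
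$\zeta^d=1$, and let $\LL$ have rank one and monodromy $\zeta$ about each
line.  By \cite{CS}, $\dim H^1(M,\LL)$ is the multiplicity of the
eigenvalue $\zeta$ on the first cohomology of the Milnor fiber.  Let $m_x$
be the number of lines through $x\in H$.  We have $H^0(M_x,\LL)=0$ since
$\zeta\ne1$.  If $\zeta^{m_x}\ne1$, then rotating the ball, as in Lemma
\ref{lem:local}, gives $H^1(M_x,\LL)=0$.  Otherwise, $\LL$ is pulled back
from a nontrivial system on the second factor of
$M_x\simeq S^1\times(\bP^1\setminus\{m_x\text{ points}\})$, so
$\dim H^1(M_x,\LL)=m_x-2$.  Proposition \ref{prop:inject} now recovers the
bound of \cite[\S5]{CDO},
\[
\dim H^1(M,\LL)\ \le\sum_{x\in H,\ \zeta^{m_x}=1}(m_x-2).
\]
\end{exm}

\end{document}
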